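\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}

\title{Local Langlands correspondence for Asai L-functions and $\epsilon$-factors modulo $\ell$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\As}{As}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\Fr}{Fr}
\DeclareMathOperator{\diag}{diag}
\newcommand{\Ql}{\overline{\mathbb Q}_{\ell}}
\newcommand{\Zl}{\overline{\mathbb Z}_{\ell}}
\newcommand{\W}{\mathscr W}
\newcommand{\Li}{\mathbf L}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[subsection]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}

\begin{document}
\maketitle

\section{Introduction}

\subsection{Local Langlands correspondence modulo $\ell$}

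Let $F$ be a finite extension of $\mathbb Q_p$ with residue field of order $q$, and let $E/F$ be a quadratic extension with nontrivial automorphism $\sigma$. Shankman \cite{Sh} proved that the local Langlands correspondence for complex representations of $\GL_n(E)$ takes the Asai L-functions and $\epsilon$-factors of the Langlands--Shahidi method to Artin factors. The statement on L-functions is due to Henniart \cite{He}, and the method for $\epsilon$-factors comes from \cite{CoShTs}. Asai factors can also be defined by the zeta integrals of Flicker \cite{Fl}. These too are the Artin factors, by work of Matringe \cite{Ma2} and Beuzart-Plessis \cite{BP}.

All of these results concern coefficients of characteristic zero. In this paper we prove the theorem over $k=\overline{\mathbb F}_{\ell}$, for every prime $\ell\neq p$. There is no condition on $n$, on $p$, or on the ramification of $E/F$, and $\ell$ need not be banal.

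The equality of gamma factors passes to $k$ by reduction. The equality of L-functions and $\epsilon$-factors does not, because poles of zeta integrals can disappear. For example, if $q\equiv 1$ modulo $\ell$, then Tate's integrals over $k$ have no poles at all \cite{Mi}. The Galois side must therefore be modified. We use the modification which Kurinczuk and Matringe \cite{KuMa2} introduced for L-functions of pairs.

Fix an isomorphism $\mathbb C\cong\Ql$. It provides a square root of $q$ in $\Zl$ and in $k$. The variable $X$ plays the role of $q^{-s}$. Let $\nu$ be the norm character of the Weil group, and also the corresponding character $|\det|_E$. We write $\Fr$ for a geometric Frobenius element and $I$ for inertia. A \emph{Deligne representation} is a pair $D=(\phi,N)$, where $\phi$ is a smooth, finite dimensional representation of the Weil group, and $N$ is an operator satisfying $\phi(w)N=\nu(w)N\phi(w)$. We do not require $N$ to be nilpotent. Put
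\[ L(X,D)=\det\bigl(1-X\Fr \mid (\Ker N)^{I}\bigr)^{-1}. \]

By \cite{Vi3}, we may identify irreducible $k$-representations $\rho$ of $W_E$ with supercuspidal representations of the groups $\GL_m(E)$. The finite set $\Li=\{\rho\nu^i : i\in\mathbb Z\}$ is called a \emph{line}. We will use two kinds of indecomposable Deligne representations.
\begin{enumerate}
\item A \emph{segment} $\Delta=[a,b]$ is the sum $\rho\nu^a\oplus\cdots\oplus\rho\nu^b$, where $N$ maps each term isomorphically onto the next and kills the last.
\item A \emph{cycle} $C$ is the sum of the members of a line, each taken once, with $N$ invertible. It is determined by the line, up to scaling $N$.
\end{enumerate}

To an irreducible, admissible $k$-representation $\pi$ of $\GL_n(E)$, Vign\'eras \cite{Vi3} attaches a sum of segments. Take the largest direct summand which is isomorphic to its twist by $\nu$, and replace it by the sum of cycles with the same underlying Weil representation. We call the result $D(\pi)$ the \emph{parameter} of $\pi$. It is the parameter of \cite{KuMa2}, with the invertible summands broken into cycles. We always scale $N$ on the various cycles by scalars in general position.

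\subsection{The Asai representation}

Let $D$ be a Deligne representation of $W_E$ with space $V$, and let $z\in W_F-W_E$. The operator $N$ extends uniquely to $\Ind_{W_E}^{W_F}V=V\oplus zV$ so as to give a Deligne representation of $W_F$. The Asai representation $\As D$ is the space $V\otimes zV$, with the operator $N\otimes1+1\otimes N$. Elements of $W_F$ outside $W_E$ act by interchanging the two factors. Let $\psi$ be a nontrivial character of $F$, and let $\gamma(X,\As D,\psi)$ be Deligne's gamma factor of the underlying Weil representation (\cite{De}, \cite{KuMa2}). As in \cite{KuMa2}, the $\epsilon$-factor is
\[ \epsilon(X,\As D,\psi)=\gamma(X,\As D,\psi)\,\frac{L(X,\As D)}{L(q^{-1}X^{-1},\As D^{\vee})}. \]

We turn to the analytic side. Whittaker functions will be taken with respect to a nontrivial character $\psi_E$ of $E$ which is trivial on $F$. Write $\times$ for normalized parabolic induction. If $\tau$ is a product of irreducible generic representations, it has a unique Whittaker functional up to a scalar. We call the resulting space of functions $\W=\W(\tau)$ a \emph{Whittaker space}. For $W\in\W$ and $\Phi\in\mathscr C_c^{\infty}(F^n)$, Flicker's integral is the Laurent series
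\[ Z(X,W,\Phi)=\int\limits_{U_n(F)\backslash \GL_n(F)}W(g)\,\Phi(e_ng)\,X^{v_F(\det g)}\,dg. \]
Here $U_n$ is the upper unitriangular group and $e_n=(0,\dots,0,1)$. Measures on these groups are chosen so that open pro-$p$ subgroups have volume a power of $p$. Each coefficient of the series is a finite sum.

We recall in Section 2.4 why the integrals span a fractional ideal of $k[X^{\pm1}]$ with a generator $L(X,\W,\As)$ whose inverse is a polynomial with constant term $1$. We also recall the functional equation
\begin{equation}\label{FE}
Z(q^{-1}X^{-1},\widetilde W,\widehat\Phi)=c(X)\,\gamma(X,\W,\As,\psi)\,Z(X,W,\Phi).
\end{equation}
Here $\widetilde W(g)=W(w_n\,{}^tg^{-1})$ with $w_n$ the long Weyl element, and $\widehat\Phi$ is the Fourier transform. The factor $c(X)$ is the explicit normalizing monomial of \cite{BP}. It depends on $\tau$ only through $n$ and the central character.

If $\pi$ is generic, its Asai factors are those of $\W(\pi)$. In characteristic zero, one passes to nongeneric representations by multiplicativity, and we do the same. For a segment $\Delta=[a,b]$, put $\W(\Delta)=\W(\rho\nu^a\times\cdots\times\rho\nu^b)$. For a sum of cycles $C$, let $\W(C)$ be the Whittaker model of the irreducible generic representation whose supercuspidal support is given by $C$. If $\pi$ is not generic, and $D_1,\dots,D_r$ are the segments and cycles of $D(\pi)$, set
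\[ L(X,\pi,\As)=\prod_i L(X,\W(D_i),\As)\prod_{i<j}L\bigl(X^{f(E/F)},\W(D_i),\W(D_j^{\sigma})\bigr). \]
The factors in the second product are the Rankin--Selberg L-functions of \cite{KuMa1}. The gamma factor of $\pi$ is that of the generic representation with the same supercuspidal support. In all cases, $\epsilon(X,\pi,\As,\psi)$ is obtained from the gamma factor and the L-functions of $\pi$ and $\pi^{\vee}$ by the formula used on the Galois side.

\begin{theorem}\label{T1}
Let $\pi$ be an irreducible, admissible $k$-representation of $\GL_n(E)$, with parameter $D$. If $\ell\neq2$, then
\[ L(X,\pi,\As)=L(X,\As D), \]
\[ \epsilon(X,\pi,\As,\psi)=\epsilon(X,\As D,\psi). \]
If $\ell=2$, then $L(X,\pi,\As)=1$ and $\epsilon(X,\pi,\As,\psi)=\gamma(X,\As D,\psi)$.
\end{theorem}

The closest earlier results are those of Kurinczuk and Matringe. They proved the analogue of Theorem \ref{T1} for pairs of generic representations (\cite{KuMa1}, \cite{KuMa2}). For $p$ odd, they computed the Asai L-function of a cuspidal $k$-representation in terms of distinction, using the theory of types \cite{KuMa3}. For the standard L-function, see \cite{Mi} and \cite{Dr}. Girsch and Kurinczuk \cite{GiKu} have constructed Langlands--Shahidi gamma factors over general coefficient rings.

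The Asai case has a feature with no counterpart for pairs. Cycles never contribute to the L-function of a pair, but they can contribute to the Asai L-function. Suppose that $E/F$ is unramified, $\ell$ is odd, and $q\equiv-1$ modulo $\ell$. Then every L-function of a pair over $E$ is $1$. Yet if $\pi$ is generic, with supercuspidal support consisting of unramified characters $\chi_1,\dots,\chi_n$, Theorem \ref{T1} gives
\[ L(X,\pi,\As)=\prod_{i=1}^n\bigl(1-\chi_i(\varpi_F)X\bigr)^{-1}. \]
If $n=2$ and $\chi_2(\varpi_F)=-\chi_1(\varpi_F)$, both poles cancel in the gamma factor. Thus the L-function is not the inverse of the numerator of the gamma factor.

We give two further results. For generic $\pi$, the inverse of $L(X,\pi,\As)$ is the greatest common divisor of the reductions of the inverse L-functions of its $\ell$-adic lifts (Corollary \ref{gcd}). Under a banality condition, the equality of L-functions holds over $\Zl$ and in families (Theorem \ref{T3}).

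\section{Equality of Asai L-functions}

Let $D=\Delta_1\oplus\cdots\oplus\Delta_t\oplus D_c$, where the $\Delta_i$ are segments and $D_c$ is a sum of cycles. Let $S$ be the set of terms of the $\Delta_i$. We call $D$ \emph{standard} in either of the following cases:
\begin{enumerate}
\item[(I)] $S$ does not contain an entire line.
\item[(II)] $D$ is a single segment, of any length, on a line with at least two members.
\end{enumerate}

In case (I), cut each line at a member outside $S$, so that its segments become intervals of integers. As usual, $[a,b]$ \emph{precedes} $[c,d]$ if $a<c\le b+1$ and $b<d$. Two segments are \emph{linked} if one precedes the other. An ordering is \emph{standard} if $\Delta_i$ never precedes $\Delta_j$ for $i<j$. Using such an ordering, define
\[ \W(D)=\W(\Delta_1)\times\cdots\times\W(\Delta_t)\times\W(D_c). \]
The product of Whittaker spaces is discussed in Section 2.3. In case (II), $\W(D)$ was defined in Section 1.2. If $\pi$ is generic, then $D(\pi)$ is standard and $\W(D(\pi))=\W(\pi)$. The main part of Theorem \ref{T1} is therefore contained in:

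\begin{theorem}\label{T2}
If $D$ is standard, then
\[ L(X,\W(D),\As)=\begin{cases} L(X,\As D) & \textrm{if $\ell\neq2$,}\\ 1&\textrm{if $\ell=2$.}\end{cases} \]
\end{theorem}

In particular, $L(X,\pi,\As)$ is computed by the integrals of a single Whittaker space whenever $D(\pi)$ is standard, whether or not $\pi$ is generic. We do not prove such a description for the remaining nongeneric representations. For those, Theorem \ref{T1} refers to the multiplicative definition.

Twisting by an unramified character $\chi$ replaces $X$ by $\chi(\varpi_F)X$ on both sides. It is therefore enough to compare poles at $X=1$. Let $d(D)$ be the order of the pole of $L(X,\W(D),\As)$ at $X=1$, and let $h(D)$ be the order of the pole of $L(X,\As D)$. Both are $0$ if $D=0$. We will also write
\[ D^{\ast}=(D^{\sigma})^{\vee},\qquad D^{\dagger}=D^{\vee}\otimes\nu^{1/2}. \]
Since $\As(\nu^{1/2})=\nu$, the number $h(D^{\dagger})$ is the order of the pole of $L(q^{-1}X^{-1},\As D^{\vee})$ at $X=1$.

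\subsection{Tensor induction modulo $\ell$}

Over any field we have
\begin{equation}\label{add}
\As(D\oplus D')=\As D\oplus\As D'\oplus\Ind_{W_E}^{W_F}(D\otimes D'^{\sigma}).
\end{equation}

Let $P$ be the kernel of a surjection $I_E\to\mathbb Z_{\ell}$. It is normal in $W_F$, and its pro-order is prime to $\ell$. Its irreducible representations $\theta$ over $k$ and over $\Ql$ may be identified. Let $W_{E_{\theta}}$ be the stabilizer of $\theta$ in $W_E$. By Lemmas 2.4.11 and 2.4.12 of \cite{ClHaTa}, $\theta$ extends to a representation $\tilde\theta$ of $W_{E_{\theta}}$ over $\Zl$, and every Deligne representation decomposes as
\[ D=\bigoplus_{\theta}\Ind_{W_{E_{\theta}}}^{W_E}(\tilde\theta\otimes M_{\theta}). \]
The sum is over $W_E$-orbits, and $M_{\theta}=\operatorname{Hom}_P(\tilde\theta,D)$ is a Deligne representation of $W_{E_{\theta}}$ which is trivial on $P$.

Let $W_F$ act on the set of $\theta$ by conjugation, followed by duality for elements outside $W_E$. Let $W_{F_{\theta}}$ be the stabilizer of $\theta$ for this action, and let $f_{\theta}$ be the residue degree of $F_{\theta}/F$. The extension $E_{\theta}/F_{\theta}$ has degree at most two. When the degree is two, let $\eta_{\theta}$ be the associated quadratic character.

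\begin{lemma}\label{model}
The extensions $\tilde\theta$ can be chosen so that, for every $D$ over $k$ or $\Ql$,
\[ L(X,\As D)=\prod_{\theta}L(X^{f_{\theta}},T_{\theta}). \]
The product is over $W_F$-orbits, and each orbit has one of the following types:
\begin{enumerate}
\item[(P)] $E_{\theta}=F_{\theta}$, and $T_{\theta}=M_{\theta}\otimes zM_{z^{-1}\cdot\theta}$.
\item[(U)] $E_{\theta}/F_{\theta}$ is unramified quadratic, and $T_{\theta}=\As M_{\theta}$.
\item[(S)] $E_{\theta}/F_{\theta}$ is ramified quadratic, and $T_{\theta}=\As M_{\theta}$.
\item[(A)] $E_{\theta}/F_{\theta}$ is ramified quadratic, $\ell\neq2$, and $T_{\theta}=\eta_{\theta}\otimes\As M_{\theta}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The space $(V\otimes zV)^P$ is the direct sum over all $\theta$ of the spaces $(V[\theta]\otimes(zV)[\theta^{\vee}])^P$, where brackets denote isotypic components. The group $W_F$ permutes these summands by the action just defined. Hence $(\As D)^P$ is a sum of representations $\Ind_{W_{F_{\theta}}}^{W_F}T_{\theta}$. By Mackey's formula, the L-function of such a summand is $L(X^{f_{\theta}},T_{\theta})$.

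If $E_{\theta}=F_{\theta}$, the $W_F$-orbit consists of two $W_E$-orbits. Choose the extension on the second to be the conjugate dual of the extension on the first. This gives (P).

Otherwise $T_{\theta}=\eta\otimes\As M_{\theta}$, where $\eta$ is the character of $W_{F_{\theta}}$ on the one dimensional space $(\As\tilde\theta)^P$. Since $I_{E_{\theta}}/P$ is a pro-$\ell$ group, either $\eta$ has $\ell$-power order on inertia, or $E_{\theta}/F_{\theta}$ is ramified, $\ell$ is odd, and $\eta\eta_{\theta}$ has $\ell$-power order on inertia. Twisting $\tilde\theta$ by a character $\chi$ multiplies $\eta$ by $\chi|_{F_{\theta}^{\times}}$. As $\Zl^{\times}$ is divisible, a $\Zl^{\times}$-valued character of $F_{\theta}^{\times}$ of $\ell$-power order on the units extends to such a character of $E_{\theta}^{\times}$. We may thus arrange that $\eta=1$ in the first case and $\eta=\eta_{\theta}$ in the second.
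\end{proof}

We fix these extensions from now on. When $\theta$ is understood, $Q$ denotes the order of the residue field of $E_{\theta}$. We put $\kappa=q^{f_{\theta}}$ in type (U), so that $\kappa^2=Q$, and $\kappa=1$ in types (S) and (A).

The irreducible $k$-representations of $W_{E_{\theta}}/P$ are the unramified characters. An irreducible $k$-representation of $W_E$ is therefore given by an orbit of $\theta$ and a Frobenius eigenvalue $a\in k^{\times}$. Twisting by $\nu$ replaces $a$ by $aQ^{-1}$. Thus the number $e$ of members of its line is the order of $Q$ in $k^{\times}$.

A \emph{minimal lift} of a segment over $k$ is a segment over $\Ql$, of the same length, for which $M_{\theta}$ is unramified and the Frobenius eigenvalues lift the given ones.

\subsection{Segments and cycles}

In this section $\ell\neq2$. For a segment $\Delta$, let $\Delta^{(j)}$ be the segment formed by its last $j$ terms.

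\begin{lemma}\label{seg}
Let $\Delta$ and $\Delta'$ be segments over $k$, of any length and on any lines.

(i): The L-functions of $\As\Delta$ and $\Ind(\Delta\otimes\Delta'^{\sigma})$ are the reductions of the corresponding L-functions of minimal lifts.

(ii): If the second L-function has a pole at $X=1$, then $\Delta^{(j)}\cong(\Delta'^{(j)})^{\ast}$ for some $j\ge1$.

(iii): Let $D$ be a sum of segments, and let $\Delta$ be one of greatest length. Let $D^-$ be obtained by deleting the first term of $\Delta$. If $\Delta^{\ast}$ does not occur in $D$, then $h(D^-)=h(D)$.
\end{lemma}

\begin{proof}
The following calculation is the same over $k$ and for minimal lifts. The multiplicity space $M$ of $\Delta$ has a basis $u_0,\dots,u_{m-1}$ with
\[ Nu_i=u_{i-1},\qquad u_{-1}=0,\qquad \Fr u_i=aQ^iu_i. \]
The second L-function is $1$ unless $z\Delta'$ contains $\theta^{\vee}$. If it does, let $u_0',\dots,u'_{m'-1}$ be a similar basis of the multiplicity space $M'$ of $\tilde\theta^{\vee}$ in $z\Delta'$, with eigenvalues $a'Q^i$. The L-function is then that of $M\otimes M'$, in the variable $X^{f(E_{\theta}/F)}$. Comparing coefficients shows that the kernel of $N$ on $M\otimes M'$ has the basis
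\[ t_j=\sum_{i=0}^{j-1}(-1)^i\,u_i\otimes u'_{j-1-i},\qquad 1\le j\le\min(m,m'). \]
The Frobenius of $E_{\theta}$ acts on $t_j$ by $aa'Q^{j-1}$. This is $1$ exactly when $\Delta^{(j)}\cong(\Delta'^{(j)})^{\ast}$.

The L-function of $\As\Delta$ is $1$ in type (P). In the other types, take $z\in W_{F_{\theta}}-W_{E_{\theta}}$ to be a Frobenius element in type (U), and an element of inertia in types (S) and (A). We may take $u_i'=\kappa^{-i}zu_i$.

In type (U), $z$ sends $u_i\otimes u'_{i'}$ to $a\kappa^{i+i'}u_{i'}\otimes u'_i$. In types (S) and (A), it sends $u_i\otimes u'_{i'}$ to $u_{i'}\otimes u_i'$, so that $zt_j=(-1)^{j-1}t_j$. The Frobenius eigenvalues on $(\Ker N)^I$ in $T_{\theta}$ are therefore
\begin{equation}\label{eig}
\begin{array}{lll}
\textrm{(U)}&a(-\kappa)^{j-1}&\textrm{for all $j$,}\\
\textrm{(S)}&a^2Q^{j-1}&\textrm{for odd $j$,}\\
\textrm{(A)}&a^2Q^{j-1}&\textrm{for even $j$,}
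\end{array}
\end{equation}
where $1\le j\le m$. If the $j$th eigenvalue is $1$, then $a^2Q^{j-1}=1$, so $\Delta^{(j)}\cong(\Delta^{(j)})^{\ast}$. We have proved (i) and (ii).

For (iii), decompose $\As D$ by (\ref{add}). Deleting the first term of $\Delta$ removes $u_{m-1}$, and removes only those vectors $t_j$ with $j=m$. Such a vector comes from $\Delta$ and a segment $\Delta'$ of the same length, possibly $\Delta$ itself. Its eigenvalue can be $1$ only if $\Delta'\cong\Delta^{\ast}$.
\end{proof}

Call a line with $e$ members \emph{resonant} if it has type (U), (S) or (A), and
\[ (-\kappa)^e=1\quad\textrm{in $k$}. \]
Equivalently, $-\kappa$ is a power of $Q$ in $k^{\times}$. In types (S) and (A) this says that $e$ is even. In type (U) it forces $e$ to be odd, since then $-\kappa$ and its square $Q$ both have order $e$.

\begin{lemma}\label{cyc}
(i): If $D_0$ is a sum of segments and $C_1,\dots,C_r$ are cycles in general position, then
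\[ L\bigl(X,\As(D_0\oplus C_1\oplus\cdots\oplus C_r)\bigr)=L(X,\As D_0)\prod_iL(X,\As C_i). \]

(ii): Let $C$ be a cycle on a line with $e$ members. If the line is not resonant, then $L(X,\As C)=1$. If it is resonant, and $\Delta$ is any segment of length $re$ on it, then $L(X,\As C)^r=L(X,\As\Delta)$.

(iii): At least one of $h(C)$ and $h(C^{\dagger})$ is zero.
\end{lemma}

\begin{proof}
(i): Scale $N$ on $C_i$ by $\lambda_i$. On a mixed term of (\ref{add}) involving $C_i$, the eigenvalues of $N$ have the form $\lambda_i\alpha+\alpha'$, where $\alpha\neq0$ and $\alpha'$ does not depend on $\lambda_i$. For scalars in general position they are all nonzero, so the mixed terms have L-function $1$.

(ii): Type (P) is clear. Otherwise, scaling $N$ does not change $L(X,\As C)$. We may therefore choose vectors $u_i$, $i\in\mathbb Z$, with $u_{i+e}=u_i$, $Nu_i=u_{i-1}$ and $\Fr u_i=aQ^iu_i$, such that $u_0,\dots,u_{e-1}$ is a basis. Define $u_i'=\kappa^{-i}zu_i$ as before.

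For $j$ modulo $e$, consider the span of the vectors $u_i\otimes u'_{j-1-i}$. The kernel of $N$ is the sum of its intersections with these spaces. An element of such an intersection must be a multiple of
\[ t_j=\sum_{i=0}^{e-1}(-1)^i\,u_i\otimes u'_{j-1-i}. \]
Moreover $Nt_j=0$ if and only if the summand is unchanged by $i\mapsto i+e$. This substitution multiplies it by $(-\kappa)^e$. Hence the kernel is zero unless the line is resonant.

In the resonant case, the sum may be taken over any $e$ consecutive indices. The calculation leading to (\ref{eig}) then applies, and gives the same eigenvalues, for $1\le j\le e$. The list (\ref{eig}) is now periodic in $j$ with period $e$, and $u_0$ may be placed at any member of the line. This proves (ii).

(iii): We may assume that the line is resonant. By (\ref{eig}), the eigenvalues for $C$ form a coset of a subgroup $\Gamma$ of $k^{\times}$. This subgroup is generated by $-\kappa$ in type (U), and by $Q^2$ in types (S) and (A). The eigenvalues for $C^{\vee}$ form the inverse coset, and those for $C^{\dagger}$ are obtained from these by multiplying by $q^{-f_{\theta}}$.

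It suffices to show that $q^{f_{\theta}}\notin\Gamma$. In type (U), $\Gamma$ has odd order and contains $-\kappa$, so it does not contain $\kappa$. In the other types $q^{f_{\theta}}=Q$ has even order, so it is not a power of $Q^2$.
\end{proof}

Deligne's gamma factor over $k$ depends only on the semisimplified Weil representation, and is the reduction of the gamma factor of any $\ell$-adic lift. We need its relation to the L-functions above.

\begin{lemma}\label{galFE}
If $D$ is a sum of segments and cycles, then $\epsilon(X,\As D,\psi)$ is a monomial. In particular, the order of $\gamma(X,\As D,\psi)$ at $X=1$ is $h(D)-h(D^{\dagger})$.
\end{lemma}

\begin{proof}
Fix $\theta$, and put $Y=X^{f_{\theta}}$ and $q'=q^{f_{\theta}}$. Inertia acts on $T_{\theta}$ through a group of order at most two. Let $T$ be the space of its invariants. Since $\ell\neq2$, the corresponding space for $D^{\vee}$ is $T^{\vee}$. Up to a monomial, the contribution of $\theta$ to $L(q^{-1}X^{-1},\As D^{\vee})/L(X,\As D)$ is
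\[ \frac{\det(1-Y\Fr\mid\Ker N|_T)}{\det(1-q'Y\Fr\mid T/NT)}=\frac{\det(1-Y\Fr\mid T)}{\det(1-q'Y\Fr\mid T)}. \]
The equality holds because $N:T/\Ker N\to NT$ is an isomorphism taking $\Fr$ to $q'\Fr$. The right side does not involve $N$. Lift each irreducible constituent of $D$ minimally, and take $N=0$ on the lift. The product of the right sides over $\theta$ is, up to a monomial, the reduction of the Asai gamma factor of this lift.
\end{proof}

\subsection{Products of Whittaker spaces}

The prime $\ell\neq p$ is again arbitrary. Taking Whittaker coinvariants is exact, and the coinvariants of $\tau_1\times\tau_2$ are the tensor product of those of $\tau_1$ and $\tau_2$ (III.1 of \cite{Vi1}). It follows that $\W(\tau_1\times\tau_2)$ depends only on the spaces $\W(\tau_i)$, and increases with them. We denote it by $\W(\tau_1)\times\W(\tau_2)$. This product is associative, but it need not be commutative.

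We use the following facts from the classification of generic representations (V.7 of \cite{Vi2}; Sections 7--9 of \cite{MiSe}; see also Section 2 of \cite{KuMa1}).

\begin{enumerate}
\item[(W1)] Each supercuspidal support belongs to exactly one irreducible generic representation.
\item[(W2)] If $\Delta=[a,b]$ has fewer terms than its line, the generic representation $\St(\Delta)$ with support $\Delta$ is a quotient of $\rho\nu^a\times\cdots\times\rho\nu^b$. Hence $\W(\Delta)=\W(\St(\Delta))$.
\item[(W3)] Let the $\Delta_i$ be pairwise unlinked segments whose terms contain no line. For finitely many distinct lines $\Li$, let $\pi_{\Li}$ be a generic representation whose support is a multiple of $\Li$. The product of the $\St(\Delta_i)$ and the $\pi_{\Li}$ is irreducible, and hence independent of the order. Every irreducible generic representation has this form.
\end{enumerate}

The parameter of the representation in (W3) is the sum of the $\Delta_i$ and of the cycles given by the $\pi_{\Li}$ \cite{KuMa2}. Thus $\W(D(\pi))=\W(\pi)$ for generic $\pi$.

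By (W3), unlinked segments commute in the product defining $\W(D)$, and each $\W(\pi_{\Li})$ commutes with every other factor. Two standard orderings differ by interchanges of adjacent unlinked segments, so $\W(D)$ is well defined.

Every irreducible subrepresentation of a space of Whittaker functions is generic. Therefore (W1) gives:

\begin{enumerate}
\item[(W4)] A nonzero, right invariant space of Whittaker functions of finite length, whose constituents have a common supercuspidal support, contains the Whittaker model of the generic representation with that support.
\end{enumerate}

Finally, the automorphism $g\mapsto{}^tg^{-1}$ reverses the order of a product and replaces each generic factor by its contragredient. The reversed dual of a standard ordering is standard. Hence $D^{\vee}$ and $D^{\dagger}$ are standard if $D$ is, and $W\mapsto\widetilde W$ takes $\W(D)$ onto the space $\W(D^{\vee})$ formed with $\psi_E^{-1}$. Replacing $\psi_E$ by its inverse amounts to left translation by $\diag(1,-1,1,\dots)\in\GL_n(F)$, which does not affect L-functions.

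\subsection{Reduction of the zeta integrals}

Let $\tilde\pi$ be an irreducible generic representation over $\Ql$, with Langlands parameter $\tilde D$. The result that we need in characteristic zero is the following (\cite{Ma2}, \cite{BP}):

\begin{quote}
Each quotient $Z(X,W,\Phi)/L(X,\As\tilde D)$ is a Laurent polynomial, and (\ref{FE}) holds with the gamma factor $\gamma(X,\As\tilde D,\psi)$.
\end{quote}

Suppose that $\tilde\pi$ is integral. The $\Zl$-valued functions in $\W(\tilde\pi)$ form a lattice \cite{Vi4}. Let $\overline{\W}(\tilde\pi)$ be the space of their reductions. Its constituents have the supercuspidal support given by the semisimplified reduction of $\tilde D$ \cite{Vi3}.

\begin{proposition}\label{red}
Let $\W$ be a Whittaker space contained in $\overline{\W}(\tilde\pi)$. Then $L(X,\W,\As)$ is defined, and its inverse divides the reduction of $L(X,\As\tilde D)^{-1}$. Equation (\ref{FE}) holds, with $\gamma(X,\W,\As,\psi)$ equal to the reduction of $\gamma(X,\As\tilde D,\psi)$.
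\end{proposition}

\begin{proof}
Lift $W$ and $\Phi$ to integral functions. The resulting integral lies in $\Zl((X))$, and $L(X,\As\tilde D)^{-1}$ lies in $\Zl[X]$. Their product is a Laurent polynomial, so it lies in $\Zl[X^{\pm1}]$. We may therefore reduce both this statement and the functional equation.

The span of the integrals over $k$ is stable under $X^{\pm1}$, by right translation. It contains $1$, by Lemma \ref{chain} below. The proposition follows.
\end{proof}

Let $D=\Delta_1\oplus\cdots\oplus\Delta_t\oplus D_c$ be standard. By a \emph{lift} of $D$ we mean a Frobenius semisimple parameter
\[ \tilde D=\tilde\Delta_1\oplus\cdots\oplus\tilde\Delta_t\oplus\tilde D_c \]
over $\Ql$, with the following properties. The $\tilde\Delta_i$ are minimal lifts of the $\Delta_i$. The summand $\tilde D_c$ is integral, and its semisimplified reduction is the Weil representation underlying $D_c$. Finally, the segments of $\tilde D$ are pairwise unlinked.

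The last condition can always be met by twisting the segments by unramified characters congruent to $1$. This does not change the reduction of $L(X,\As\tilde D)$. A lift is the parameter of an irreducible generic representation
\[ \tilde\pi=\St(\tilde\Delta_1)\times\cdots\times\St(\tilde\Delta_t)\times\tilde\pi_c. \]

\begin{lemma}\label{contain}
For any lift of $D$, we have $\W(D)\subseteq\overline{\W}(\tilde\pi)$.
\end{lemma}

\begin{proof}
The Whittaker functional on a product is a Jacquet integral. On any given section it is an integral over an open compact subgroup of a unipotent group, hence a finite sum weighted by powers of $p$. It therefore preserves integrality and commutes with reduction.

In characteristic zero, $\W(\St(\tilde\Delta))$ is the product of the Whittaker models of the terms of $\tilde\Delta$, in increasing order. Thus $\W(\Delta)\subseteq\overline{\W}(\St(\tilde\Delta))$. By (W4), $\W(D_c)\subseteq\overline{\W}(\tilde\pi_c)$. Now take the product.
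\end{proof}

\begin{corollary}\label{gamma}
If $D$ is standard, then $\gamma(X,\W(D),\As,\psi)=\gamma(X,\As D,\psi)$. If moreover $\ell\neq2$, then
\[ d(D)-h(D)=d(D^{\dagger})-h(D^{\dagger}). \]
\end{corollary}

\begin{proof}
The first assertion follows from Proposition \ref{red} and Lemma \ref{contain}. By (\ref{FE}), multiplication by the gamma factor identifies the two fractional ideals of integrals. Its order at $X=1$ is therefore $d(D)-d(D^{\dagger})$. Compare with Lemma \ref{galFE}.
\end{proof}

\subsection{The upper bound}

The idea of bounding a modular L-function by varying the lift is taken from \cite{KuMa1}. We choose a lift adapted to the point $X=1$.

\begin{proposition}\label{upper}
Let $D$ be standard. There is a lift $\tilde D$ such that the reduction of $L(X,\As\tilde D)$ has a pole of order $h(D)$ at $X=1$ if $\ell\neq2$, and no pole there if $\ell=2$. Hence $d(D)\le h(D)$ if $\ell\neq2$, and $d(D)=0$ if $\ell=2$.
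\end{proposition}

\begin{proof}
Case (II) follows from Lemma \ref{seg} (i), so assume that we are in case (I). Suppose that $D_c$ contains $r>0$ cycles on a line $\Li$ with $e$ members. We consider two ways to lift them.

\begin{enumerate}
\item[(a)] Let $\xi$ be a character of the multiplicative group of the unramified extension of $E_{\theta}$ of degree $e$, of order $\ell$ on the units. It exists because $\ell$ divides $Q^e-1$. For a suitable value of $\xi$ at a uniformizer, the representation of $W_E$ with multiplicity space $\Ind\xi$ has semisimplified reduction equal to the sum of the members of $\Li$. Take $r$ copies of it.
\item[(b)] Take a minimal lift of a segment of length $re$ on $\Li$, whose last term $\rho$ satisfies $\rho^{\ast}\notin S$. This is possible because $S$ does not contain $\Li^{\ast}$.
\end{enumerate}

Decompose $\As\tilde D$ by (\ref{add}), and consider the term coming from two summands, possibly equal. If it has a pole congruent to $1$, then a constituent of one summand is the conjugate dual of a constituent of the other, up to an unramified character congruent to $1$. Their reductions then lie on lines $\Li$ and $\Li^{\ast}$. We may therefore treat each set $\{\Li,\Li^{\ast}\}$ separately.

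A summand of kind (a) and a minimal lift give a term with no inertia invariants, since $\xi$ is ramified. A summand of kind (b) and one of the $\tilde\Delta_i$ give no pole congruent to $1$, by Lemma \ref{seg} (i), (ii) and the choice of $\rho$. (When $\ell=2$, every line has one member, so there are no $\Delta_i$.)

If $\Li\neq\Li^{\ast}$, use (a) on one of these lines and (b) on the other. The lifted cycles then contribute no pole congruent to $1$. For $\ell\neq2$, their contribution to $h(D)$ is also zero, since an eigenvalue in (\ref{eig}) can be $1$ only if $\Li=\Li^{\ast}$.

Suppose that $\Li=\Li^{\ast}$ and $\ell\neq2$. If $\Li$ is resonant, use (b). By Lemmas \ref{seg} (i) and \ref{cyc} (ii), its contribution is $r\,h(C)$, where $C$ is a cycle on $\Li$. If $\Li$ is not resonant, use (a). On the corresponding part of $T_{\theta}$, the group $I_{E_{\theta}}$ acts by the characters $\xi^{Q^i+\kappa Q^j}$. None is trivial, since $-\kappa$ is not a power of $Q$ modulo $\ell$. The contribution is zero, as is $h(C)$. Lemmas \ref{seg} (i) and \ref{cyc} (i) now prove the proposition for $\ell\neq2$.

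Finally, suppose that $\Li=\Li^{\ast}$ and $\ell=2$. In what follows, values at uniformizers are chosen to give the required reduction.

In type (U), lift the multiplicity space to $r$ copies of a character $\xi$ whose order on the units is the $2$-part of $Q-1$. Inertia acts on its Asai representation by $\xi^{1+\kappa}$. This is nontrivial because $\kappa-1$ is even.

In type (S), let $\xi$ be a character of the unramified quadratic extension of $E_{\theta}$ whose order on the units is the $2$-part of $Q^2-1$. Take $\lfloor r/2\rfloor$ copies of $\Ind\xi$. If $r$ is odd, add one character $\xi_0$ of order two on the units. The characters $\xi^2$, $\xi^{1+Q}$ and $\xi\xi_0$ are nontrivial on inertia, so the only possible inertia invariants lie in $\As\xi_0$. But $\As\xi_0=\xi_0|_{F_{\theta}^{\times}}$ is ramified, since $E_{\theta}$ and $F_{\theta}$ have the same residue field.
\end{proof}

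\subsection{Equality of the L-functions and $\epsilon$-factors}

It remains to show that the poles allowed by Proposition \ref{upper} occur.

\begin{proposition}\label{lower}
(Existence of poles) If $\ell\neq2$ and $D$ is standard, then $d(D)\ge h(D)$.
\end{proposition}

We prove this in Section 3. Together with Proposition \ref{upper} and unramified twisting, it gives Theorem \ref{T2}.

\begin{proof}[Proof of Theorem \ref{T1}]
If $\pi$ is generic, the assertion about L-functions is a case of Theorem \ref{T2}.

For general $\pi$, each segment or cycle $D_i$ of $D(\pi)$ is standard, because a segment on a line with one member is isomorphic to its twist by $\nu$ and has been replaced by cycles. Theorem \ref{T2} computes the Asai factors in the definition of $L(X,\pi,\As)$, and Proposition \ref{pairs} below computes the factors of pairs. By (\ref{add}), their product is $L(X,\As D(\pi))$ if $\ell\neq2$. It is $1$ if $\ell=2$, since then every $D_i$ is a cycle.

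The gamma factors agree by Corollary \ref{gamma}, as both depend only on the supercuspidal support. Since $D(\pi^{\vee})=D(\pi)^{\vee}$ \cite{KuMa2}, the assertion about $\epsilon$-factors follows.
\end{proof}

\begin{corollary}\label{gcd}
Let $\pi$ be generic. Then $L(X,\pi,\As)^{-1}$ is the greatest common divisor of the reductions of the polynomials $L(X,\As\tilde D)^{-1}$, where $\tilde D$ runs over the parameters of the integral, irreducible generic representations whose reduction has $\pi$ as a constituent.
\end{corollary}

\begin{proof}
By (W4) and Proposition \ref{red}, it divides each of these reductions. By Proposition \ref{upper} and Theorem \ref{T2}, at each point of $k^{\times}$ one of them vanishes to the same order.
\end{proof}

\section{Existence of Poles}

In this section we prove Proposition \ref{lower}. In characteristic zero, one shortens an induced representation from one end, shortens its dual from the other end, and compares the results through the functional equation. This argument is due to Jacquet, Piatetski-Shapiro and Shalika (Section 9 of \cite{JaPSSh}), and Matringe \cite{Ma1} adapted it to Asai integrals. It relies on the real parts of exponents, which have no analogue over $k$. Indeed, even for a single segment, the two L-functions in the functional equation can have a common pole.

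We will remove one term at a time from a segment of greatest length. The fact that the segments do not form a family stable under $\nu$ will replace the inequalities between exponents.

\subsection{Integrals over smaller groups}

Let $\W$ be a Whittaker space on $\GL_n(E)$, and let $\mathscr I(\W)$ be the span of its zeta integrals. For $W\in\W$, $1\le m\le n$ and $\Phi\in\mathscr C_c^{\infty}(F^m)$, put
\[ Z_m(W,\Phi)=\int\limits_{U_m(F)\backslash\GL_m(F)}W\begin{pmatrix}g\\&I_{n-m}\end{pmatrix}\Phi(e_mg)\,|\det g|_F^{m-n}\,X^{v_F(\det g)}\,dg. \]
For $m<n$, let $Z_m(W)$ be the same integral without $\Phi$. In particular $Z_0(W)=W(1)$.

\begin{lemma}\label{chain}
All the integrals $Z_m(W,\Phi)$ and $Z_m(W)$ lie in $\mathscr I(\W)$. In particular, $1\in\mathscr I(\W)$.
\end{lemma}

\begin{proof}
We use descending induction on $m$. For $m=n$ there is nothing to prove.

Let $K$ be a principal congruence subgroup of $\GL_m(F)$, of positive level, which fixes $W$. Let $\Phi$ be the characteristic function of $e_mK$. Then $\Phi(e_mg)$ is the characteristic function of $P_mK$, where $P_m$ is the stabilizer of $e_m$. Decomposing the measure on this set gives $Z_m(W,\Phi)=cZ_{m-1}(W)$, where $c$ is a power of $p$.

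Now let $m<n$, and let $\Phi$ be arbitrary. For a column $x\in E^m$, let $u(x)\in U_n(E)$ have $x$ above the diagonal in column $m+1$, and no other off-diagonal entry. For $\varphi\in\mathscr C_c^{\infty}(E^m)$, put $W'(y)=\int W(yu(x))\varphi(x)\,dx$. Then
\[ W'\begin{pmatrix}g\\&I_{n-m}\end{pmatrix}=W\begin{pmatrix}g\\&I_{n-m}\end{pmatrix}\widehat\varphi(e_mg). \]
Choosing $\widehat\varphi$ to extend $\Phi$, we get $Z_m(W,\Phi)=Z_m(W')$. These two identities complete the induction.
\end{proof}

The next lemma rests on the calculation in Proposition 9.1 of \cite{JaPSSh}.

\begin{lemma}\label{mono}
If $\W\supseteq\W_1\times\W_2$, then $\mathscr I(\W)\supseteq\mathscr I(\W_2)$.
\end{lemma}

\begin{proof}
Let $\W_i$ be a space on $\GL_{n_i}(E)$. Choose $W_i\in\W_i$ with $W_1(1)=1$. Put
\[ w=\begin{pmatrix}&I_{n_1}\\I_{n_2}\end{pmatrix},\qquad u(Y)=\begin{pmatrix}I_{n_2}&Y\\&I_{n_1}\end{pmatrix}. \]
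For a locally constant function $\varphi$ of $Y$ with compact support, there is a section $f$ of the induced representation, supported on the open cell, with $f(wu(Y))=\varphi(Y)\,W_1\otimes W_2$. Let $W$ be the Whittaker function obtained from $f$ by the Jacquet integral. For $g\in\GL_{n_2}(E)$, the substitution $Y\mapsto gY$ in this integral gives
\[ W\begin{pmatrix}g\\&I_{n_1}\end{pmatrix}=W_2(g)\,|\det g|_E^{n_1/2}\int\varphi(Y)\,\psi_E(-e_{n_2}gY_1)\,dY, \]
where $Y_1$ is the first column of $Y$. The last integral is $\Phi(e_{n_2}g)$, where $\Phi\in\mathscr C_c^{\infty}(E^{n_2})$ can be prescribed arbitrarily.

On $\GL_{n_2}(F)$ we have $|\det g|_E^{n_1/2}=|\det g|_F^{n_1}$. Hence $Z_{n_2}(W)=Z(X,W_2,\Phi|_{F^{n_2}})$. Apply Lemma \ref{chain}.
\end{proof}

\subsection{Shortening a standard parameter}

\begin{lemma}\label{swap}
Let $\Delta$ and $\Delta'$ be segments whose terms together contain no line. If $\Delta'$ does not precede $\Delta$, then
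\[ \W(\Delta)\times\W(\Delta')\subseteq\W(\Delta')\times\W(\Delta). \]
\end{lemma}

\begin{proof}
If the segments are unlinked, the two sides are equal by (W3). Otherwise $\Delta=[a,b]$ precedes $\Delta'=[c,d]$. Omitting $[c,b]$ if it is empty, we have
\begin{equation*}
\begin{split}
\W([a,b])\times\W([c,d])&=\W([a,c-1])\times\W([c,b])\times\W([c,d])\\
&=\W([a,c-1])\times\W([c,d])\times\W([c,b])\\
&=\W([a,d])\times\W([c,b]).
\end{split}
\end{equation*}
The first and third equalities come from the definition of $\W(\Delta)$ as a product, and the second from (W3). By (W3) again, the last space is the Whittaker model of an irreducible generic representation. By (W4), it is contained in $\W(\Delta')\times\W(\Delta)$.
\end{proof}

\begin{lemma}\label{cut}
Let $D$ be standard. Let $D^-$ be obtained from $D$ by deleting either all the cycles on one line, or the first term of one segment. Then $D^-$ is standard, and $d(D)\ge d(D^-)$.
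\end{lemma}

\begin{proof}
The first assertion is clear, and we may assume that $D^-\neq0$. By Lemma \ref{mono}, it suffices to find a Whittaker space $\W_1$ with $\W(D)\supseteq\W_1\times\W(D^-)$.

For the cycles on a line $\Li$, take $\W_1=\W(\pi_{\Li})$, which commutes with the other factors. If $D$ is a single segment, take for $\W_1$ the Whittaker model of its first term.

Otherwise we are in case (I). Order the segments on each line so that their last terms are nonincreasing. This ordering is standard, and it remains so after a first term is deleted. Let $\Delta_j=[a,b]$ be the segment to be shortened, and write
\[ \W(\Delta_j)=\W([a,a])\times\W([a+1,b]). \]
If $i<j$ and $\Delta_i$ lies on the same line, then its last term is at least $a$. Thus no $\Delta_i$ with $i<j$ precedes $[a,a]$. By Lemma \ref{swap}, moving $\W([a,a])$ to the left past $\W(\Delta_i)$ can only decrease the product. When it reaches the first position, we obtain
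\[ \W(D)\supseteq\W([a,a])\times\W(D^-).\qedhere \]
\end{proof}

\subsection{The lower bound}

\begin{proof}[Proof of Proposition \ref{lower}]
We use induction on the dimension of $D$, the case $D=0$ being trivial. By Corollary \ref{gamma}, the assertions for $D$ and $D^{\dagger}$ are equivalent. It is therefore enough to show that, after replacing $D$ by $D^{\dagger}$ if necessary, some $D^-$ as in Lemma \ref{cut} satisfies $h(D^-)=h(D)$. For then
\[ d(D)\ge d(D^-)\ge h(D^-)=h(D). \]

Suppose that $D$ contains a cycle $C$. By Lemma \ref{cyc} (iii), we may assume that $h(C)=0$. Delete all the cycles on the line of $C$. By Lemma \ref{cyc} (i), this does not change $h$.

Now suppose that $D$ is a sum of segments. Let $\mathscr A$ be the set of isomorphism classes of its segments of greatest length. Since $D$ is standard, $\mathscr A$ is not stable under twisting by $\nu$. Hence it is not stable under both of the involutions
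\[ \Delta\mapsto\Delta^{\ast},\qquad\Delta\mapsto\Delta^{\ast}\otimes\nu, \]
whose composite is this twist. Since
\[ (\Delta^{\ast}\otimes\nu)^{\dagger}=(\Delta^{\dagger})^{\ast}, \]
passing to $D^{\dagger}$ turns the second involution into the first. We may thus assume that there is a $\Delta\in\mathscr A$ with $\Delta^{\ast}\notin\mathscr A$. Delete the first term of one copy of $\Delta$. By Lemma \ref{seg} (iii), this does not change $h$.
\end{proof}

This completes the proof of Theorem \ref{T2}, and of Theorem \ref{T1} for generic representations.

\subsection{Factors of pairs}

For nongeneric representations we also used the following fact. When both spaces are Whittaker models of irreducible representations, it is a case of the results of \cite{KuMa1} and \cite{KuMa2}. We include a proof which allows segments of any length.

\begin{proposition}\label{pairs}
Let each of $D$ and $D'$ be a cycle, or a segment on a line with at least two members. Then
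\[ L(X,\W(D),\W(D'^{\sigma}))=L(X,D\otimes D'^{\sigma}). \]
Both sides are $1$ if $D$ or $D'$ is a cycle.
\end{proposition}

\begin{proof}
By Section 3 of \cite{KuMa1}, Rankin--Selberg integrals over $k$ satisfy a functional equation. Their gamma factor is the reduction of that of any pair of lifts as in Lemma \ref{contain}, and the inverse of their L-function divides the corresponding reduction. In characteristic zero, the local Langlands correspondence preserves the factors of pairs.

Suppose that $D$ is a cycle. Lift it as in (a) of the proof of Proposition \ref{upper}, and lift $D'$ with unramified multiplicity space. The tensor product of the lifts has no inertia invariants, so the left side is $1$. The right side is $1$ by the proof of Lemma \ref{cyc} (i), which holds for every $\ell$.

Suppose that both are segments, so that $\ell\neq2$. Lemma \ref{seg} (i) gives the upper bound. For the lower bound, let $n$ and $n'$ be the two dimensions. The proof of Lemma \ref{chain} shows that the integrals
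\[ \int\limits_{U_m(E)\backslash\GL_m(E)}W\begin{pmatrix}g\\&I\end{pmatrix}W'\begin{pmatrix}g\\&I\end{pmatrix}\Phi(e_mg)\,|\det g|_E^{m-(n+n')/2}\,X^{v_E(\det g)}\,dg, \]
for $m\le\min(n,n')$, lie in the Rankin--Selberg ideal. For $m=\min(n,n')$ they span it. The formula in the proof of Lemma \ref{mono} then shows that deleting the first term of either segment can only decrease the ideal.

The functional equation and the calculation in Lemma \ref{galFE} show that the difference between the analytic and Galois pole orders at $X=1$ is the same for $(D,D')$ as for $(D^{\dagger},D'^{\dagger})$. Since $D'\not\cong D'\otimes\nu$, we may pass to the second pair if necessary and assume that $D'\not\cong D^{\ast}$. Delete the first term of a longest one of the two segments. By the proof of Lemma \ref{seg} (iii), the Galois pole order is unchanged. It is zero if either segment is empty, so induction on the total length gives the lower bound at $X=1$. Unramified twisting gives it at every point.
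\end{proof}

\subsection{The equality over $\Zl$ and in families}

Let $\Delta_1,\dots,\Delta_t$ be segments over $k$, in a standard order, whose terms contain no line. Choose minimal lifts $\tilde\Delta_i$, and let $\W_i^{\circ}$ be the lattice of integral functions in $\W(\St(\tilde\Delta_i))$.

Let $A$ be a local $\Zl$-algebra with residue field $k$, the map $\Zl\to k$ being the usual reduction. Let $\chi_i:E^{\times}\to A^{\times}$ be unramified characters with trivial reduction. The Jacquet integral attaches $A$-valued Whittaker functions to the sections of
\[ \tau_A=(\W_1^{\circ}\otimes\chi_1)\times\cdots\times(\W_t^{\circ}\otimes\chi_t). \]
By (\ref{add}), the Galois L-function of this family is
\[ L_A(X)=\prod_iL\bigl(\chi_i(\varpi_F)X,\As\tilde\Delta_i\bigr)\prod_{i<j}L\bigl(\chi_i\chi_j(\varpi_E)X^{f(E/F)},\tilde\Delta_i\otimes\tilde\Delta_j^{\sigma}\bigr). \]
Its inverse is a polynomial over $A$, with constant term $1$ and with a unit as leading coefficient.

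\begin{theorem}\label{T3}
The zeta integrals of $\tau_A$, with $A$-valued functions $\Phi$, span the module $L_A(X)\,A[X^{\pm1}]$.
\end{theorem}

\begin{proof}
First replace $A$ by $B=\Zl[z_1^{\pm1},\dots,z_t^{\pm1}]$, with $\chi_i(\varpi_E)=z_i$. Each quotient $Z/L_B$ lies in $B((X))$. Outside a proper closed subset, its specialization at a $\Zl$-point comes from an irreducible generic representation, and is a Laurent polynomial. Since $\Zl$ is uncountable, we can choose such a point at which no nonzero coefficient of $Z/L_B$ vanishes. Hence $Z/L_B$ is itself a Laurent polynomial. Sections over $A$ are $A$-linear combinations of specialized sections over $B$. It follows that the integrals over $A$ span $L_A\mathfrak a$, for an ideal $\mathfrak a$ of $A[X^{\pm1}]$.

Lemma \ref{chain} holds over $A$ with the same proof, so $\mathfrak a$ contains $L_A^{-1}$. Therefore $A[X^{\pm1}]/\mathfrak a$ is a finitely generated $A$-module.

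The reductions of the Whittaker functions of $\tau_A$ include those of $\W(D)$, where $D=\Delta_1\oplus\cdots\oplus\Delta_t$. By Lemma \ref{seg} (i) and Theorem \ref{T2}, the reduction of $L_A$ is $L(X,\W(D),\As)$. Thus $\mathfrak a$ maps onto $k[X^{\pm1}]$. By Nakayama's lemma, $\mathfrak a=A[X^{\pm1}]$.
\end{proof}

\begin{corollary}
Let $\tilde\pi$ be an integral, irreducible generic representation over $\Ql$, with parameter $\tilde D$. Suppose that the supercuspidal support of its reduction contains no line. Then $L(X,\As\tilde D)$ is a finite sum of integrals $Z(X,W,\Phi)$ in which $W$ and $\Phi$ take values in $\Zl$.
\end{corollary}

\begin{proof}
A ramified irreducible representation of $W_{E_{\theta}}/P$ is induced from a character of an unramified extension whose degree is divisible by $e$. If it is integral, its reduction contains an entire line. Hence all multiplicity spaces of $\tilde D$ are unramified, and its segments are minimal lifts.

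Since $\tilde\pi$ is irreducible, we may order these segments so that their reductions are in a standard order. Apply Theorem \ref{T3} with $A=\Zl$.
\end{proof}

The hypothesis cannot simply be dropped. If $n=1$, $\tilde\pi$ is trivial, and $q\equiv1$ modulo $\ell$, then the reduction of every integral of integral data is a Laurent polynomial, whereas $L(X,\As\tilde D)=(1-X)^{-1}$.

\begin{thebibliography}{CoShTs}

\bibitem[BP]{BP} R. Beuzart-Plessis, \emph{Archimedean theory and $\epsilon$-factors for the Asai Rankin--Selberg integrals}, in Relative Trace Formulas, Simons Symposia, Springer, 2021.

\bibitem[ClHaTa]{ClHaTa} L. Clozel, M. Harris and R. Taylor, \emph{Automorphy for some $l$-adic lifts of automorphic mod $l$ Galois representations}, Publ. Math. IH\'ES 108 (2008).

\bibitem[CoShTs]{CoShTs} J. Cogdell, F. Shahidi and T.-L. Tsai, \emph{Local Langlands correspondence for $\GL_n$ and the exterior and symmetric square $\varepsilon$-factors}, Duke Math. J. 166 (2017).

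\bibitem[De]{De} P. Deligne, \emph{Les constantes des \'equations fonctionnelles des fonctions L}, in Modular Functions of One Variable II, Lecture Notes in Math. 349, 1973.

\bibitem[Dr]{Dr} J. Droschl, \emph{On modular representations of inner forms of $\GL_n$ over a local non-archimedean field}, preprint, 2024.

\bibitem[Fl]{Fl} Y. Flicker, \emph{On zeroes of the twisted tensor L-function}, Math. Ann. 297 (1993).

\bibitem[GiKu]{GiKu} J. Girsch and R. Kurinczuk, \emph{Langlands--Shahidi gamma factors and local transfer in families}, arXiv:2610.31615.

\bibitem[He]{He} G. Henniart, \emph{Correspondance de Langlands et fonctions L des carr\'es ext\'erieur et sym\'etrique}, Int. Math. Res. Not. (2010).

\bibitem[JaPSSh]{JaPSSh} H. Jacquet, I. Piatetski-Shapiro and J. Shalika, \emph{Rankin--Selberg convolutions}, Amer. J. Math. 105 (1983).

\bibitem[KuMa1]{KuMa1} R. Kurinczuk and N. Matringe, \emph{Rankin--Selberg local factors modulo $\ell$}, Selecta Math. 23 (2017).

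\bibitem[KuMa2]{KuMa2} R. Kurinczuk and N. Matringe, \emph{The $\ell$-modular local Langlands correspondence and local constants}, J. Inst. Math. Jussieu 20 (2021).

\bibitem[KuMa3]{KuMa3} R. Kurinczuk and N. Matringe, \emph{Characterisation of the poles of the $\ell$-modular Asai L-factor}, Bull. Soc. Math. France 148 (2020).

\bibitem[Ma1]{Ma1} N. Matringe, \emph{Conjectures about distinction and local Asai L-functions}, Int. Math. Res. Not. (2009).

\bibitem[Ma2]{Ma2} N. Matringe, \emph{Distinguished generic representations of $\GL(n)$ over $p$-adic fields}, Int. Math. Res. Not. (2011).

\bibitem[Mi]{Mi} A. M\'inguez, \emph{Fonctions z\^eta $\ell$-modulaires}, Nagoya Math. J. 208 (2012).

\bibitem[MiSe]{MiSe} A. M\'inguez and V. S\'echerre, \emph{Repr\'esentations lisses modulo $\ell$ de $\GL_m(D)$}, Duke Math. J. 163 (2014).

\bibitem[Sh]{Sh} D. Shankman, \emph{Local Langlands correspondence for Asai L functions and $\epsilon$-factors}, arXiv:1810.11852.

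\bibitem[Vi1]{Vi1} M.-F. Vign\'eras, \emph{Repr\'esentations $l$-modulaires d'un groupe r\'eductif $p$-adique avec $l\neq p$}, Progress in Math. 137, Birkh\"auser, 1996.

\bibitem[Vi2]{Vi2} M.-F. Vign\'eras, \emph{Induced $R$-representations of $p$-adic reductive groups}, Selecta Math. 4 (1998).

\bibitem[Vi3]{Vi3} M.-F. Vign\'eras, \emph{Correspondance de Langlands semi-simple pour $\GL(n,F)$ modulo $\ell\neq p$}, Invent. Math. 144 (2001).

\bibitem[Vi4]{Vi4} M.-F. Vign\'eras, \emph{On highest Whittaker models and integral structures}, in Contributions to Automorphic Forms, Geometry, and Number Theory, Johns Hopkins Univ. Press, 2004.

\end{thebibliography}

\end{document}
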